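\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathscr A}

\title[Comparability invariance by a recurrence]{Comparability invariance of the poset associahedron $f$-vector by a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Sack proved that posets with the same comparability graph have poset associahedra with the same $f$-vector. We give a short proof in which their bijection on tubings is replaced by one inclusion--exclusion identity over order ideals and one induction.
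\end{abstract}

\maketitle

\section{Introduction}

The \emph{comparability graph} $C(P)$ of a finite poset $P$ joins two elements whenever one lies below the other. Anything that can be recovered from this graph is called a \emph{comparability invariant}. The order polynomial~\cite{Stanley} and the fixed point property~\cite{DPW} are classical examples.

Galashin~\cite{Galashin} attached to each finite connected poset $P$ a simple polytope $\A(P)$, the \emph{poset associahedron}, whose faces are indexed by certain families of subsets of $P$ called tubings. Its \emph{$f$-vector} is $(f_0,f_1,\dots)$, where $f_i$ counts the $i$-dimensional faces. We give a new proof of the following theorem of Nguyen and Sack~\cite{NS}.

\begin{theorem}\label{thm:main}
Let $P$ and $P'$ be finite connected posets with at least two elements. If $C(P)\simeq C(P')$, then $\A(P)$ and $\A(P')$ have the same $f$-vector.
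\end{theorem}

The proof in~\cite{NS} begins with the standard reduction to the case where $P'$ arises from $P$ by turning an autonomous subset $S$ upside down. It then builds a bijection on tubings. The tubes that cut across $S$ are sorted into two nested families and encoded by two decorated sequences and an ordered partition of $S$. The partition is reversed, the data are decoded, and the result is shown to be a tubing, using the product structure of the faces of $\A(P)$.

We keep the standard reduction and replace everything after it. Tubings satisfy a recurrence over order ideals (Lemma~\ref{lem:recurrence}), and from then on we only need to know how an ideal can meet $S$. No tubing is carried from one poset to another, and no result of~\cite{NS} is used. In exchange, the proof does not exhibit a bijection.

Two ideas have earlier sources. Counting through ordered partitions of $S$, and reversing them, comes from~\cite{NS}. Nguyen~\cite{Nguyen} used the same partitions to compare autonomous chains with autonomous antichains, and Lemma~\ref{lem:expansion} is an enumerative counterpart of the decomposition used in those two papers. The recurrence, which we prove directly, can also be deduced from the antipode formula for posets of Aguiar and Ardila~\cite[Corollary~15.7]{AA}.

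\section{Background}

All posets are finite, and subsets carry the induced order. An \emph{ideal} is a downward closed subset, possibly empty. We write $S^{\op}$ for the dual of $S$, and $c(P)$ for the number of connected components of $C(P)$.

\subsection{Autonomous subsets and flips}

\begin{definition}
Let $Q$ be a poset, $a\in Q$, and $S$ a nonempty poset. The poset $Q(a\to S)$ has ground set $(Q-\{a\})\sqcup S$. Both parts keep their orders, and every element of $S$ compares with the elements of $Q-\{a\}$ exactly as $a$ does. We call $S$ an \emph{autonomous} subset of $Q(a\to S)$. Passing from $Q(a\to S)$ to $Q(a\to S^{\op})$ is a \emph{flip}.
\end{definition}

The following classical fact rests on Gallai's work on transitive orientations~\cite{Gallai}.

\begin{theorem}[{\cite[Theorem 1]{DPW}}]\label{thm:flips}
Two finite posets with the same comparability graph can be transformed into each other by finitely many flips.
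\end{theorem}

\subsection{Poset associahedra}

We need tubings of all posets, including disconnected and empty ones.

\begin{definition}
A \emph{tube} of $P$ is a subset $\tau$ with at least two elements that is connected in $C(P)$ and \emph{convex}, meaning that $u\prec v\prec w$ and $u,w\in\tau$ imply $v\in\tau$. For disjoint sets $\sigma,\tau\subseteq P$, write $\sigma\to\tau$ if some element of $\sigma$ lies below some element of $\tau$. A \emph{tubing} is a set $T$ of tubes, any two nested or disjoint, on which $\to$ has no directed cycle. It is \emph{proper} if $P\notin T$.
\end{definition}

A convex set is connected in $C(P)$ exactly when it is connected in the Hasse diagram, so these proper tubings are the ones considered in~\cite{Galashin,NS}.

\begin{theorem}[{\cite[Theorem 1.2]{Galashin}}]\label{thm:galashin}
For connected $P$ with $|P|\ge2$, there is a simple polytope $\A(P)$ of dimension $|P|-2$ whose nonempty faces, ordered by reverse inclusion, form the simplicial complex of proper tubings of $P$. In particular, faces of codimension $j$ correspond to proper tubings with $j$ tubes.
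\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof sketch}

Let $M(P)$ be the polynomial that counts the tubings of $P$ by size. Let $M^{*k}(S)$ count the ways to cut $S$ into $k$ layers along a chain of ideals and choose a tubing of each layer. Reading the layers backwards shows that $M^{*k}(S)=M^{*k}(S^{\op})$. It is therefore enough to show that $M(Q(a\to S))$ is a linear combination of the $M^{*k}(S)$, with coefficients that do not see the order on $S$. This follows by induction from a recurrence that relates $M$ to a signed count $N$.

\subsection{Proof details}

\begin{definition}
The \emph{blocks} of a tubing $T$ of $P$ are its maximal tubes and the singletons that lie in no tube. They partition $P$ into convex connected sets. Call $T$ \emph{full} if its blocks are the connected components of $P$. Summing over tubings of $P$, set
\[
M(P):=\sum_{T}x^{|T|},\qquad N(P):=(-1)^{c(P)}\sum_{T\text{ full}}x^{|T|}.
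\]
In particular, $M(\emptyset)=N(\emptyset)=1$.
\end{definition}

Suppose $P$ is connected and $|P|\ge 2$, and let $F(P):=\sum_{T\text{ proper}}x^{|T|}$. By Theorem~\ref{thm:galashin}, the coefficients of $F(P)$ are the face numbers of $\A(P)$. Adding the tube $P$ is a bijection from proper tubings to full tubings, and every tubing is of exactly one of these kinds. Hence
\begin{equation}\label{eq:connected}
M(P)=(1+x)F(P),\qquad N(P)=-xF(P).
\end{equation}

\begin{lemma}[Recurrence]\label{lem:recurrence}
For every nonempty poset $P$,
\[
\sum_{I\text{ an ideal of }P}N(I)\,M(P-I)=0.
\]
\end{lemma}

\begin{proof}
The sum runs over an ideal $I$, a full tubing of $I$, and a tubing of $P-I$. The union $T$ of these two tubings is a tubing of $P$, because $I$ and $P-I$ are convex and no arrow goes from $P-I$ to $I$. The components of $I$ are blocks of $T$ that are ideals of $P$. Conversely, take a tubing $T$ of $P$ and any set of its blocks that are ideals. Their union is an ideal $I$ having these blocks as its components, since elements of disjoint ideals are incomparable. Moreover $T$ splits into a full tubing of $I$ and a tubing of $P-I$. The sum therefore equals
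\[
\sum_T x^{|T|}\,(1-1)^{b(T)},
\]
where $b(T)$ is the number of blocks of $T$ that are ideals.

It remains to see that $b(T)\ge1$. Otherwise every block receives an arrow from another block, so the blocks contain a directed cycle. A shortest such cycle contains no singleton $\{v\}$. Indeed, $\sigma\to\{v\}\to\tau$ contradicts convexity if $\sigma=\tau$, and can be shortened to $\sigma\to\tau$ if $\sigma\ne\tau$. So the cycle consists of tubes of $T$, which is impossible.
\end{proof}

From now on, a \emph{function} assigns an element of $\mathbb Z[x]$ to each nonempty poset.

\begin{definition}
The \emph{convolution} of two functions is
\[
(\varphi*\psi)(S):=\sum_{K}\varphi(K)\,\psi(S-K),
\]
where $K$ runs over the ideals of $S$ other than $\emptyset$ and $S$. For $k\ge1$, let
\[
M^{*k}(S):=\sum_{\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_k=S}\ \prod_{i=1}^k M(I_i-I_{i-1}),
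\]
where the $I_i$ are ideals of $S$. A function is \emph{$n$-expandable} if it agrees with some $\mathbb Z[x]$-linear combination of $M^{*1},M^{*2},\dots$ on all nonempty posets with at most $n$ elements.
\end{definition}

\begin{observation}\label{obs:closure}
Linear combinations of $n$-expandable functions are $n$-expandable. If $\varphi$ and $\psi$ are $(n-1)$-expandable, then $\varphi*\psi$ is $n$-expandable. This is because $(\varphi*\psi)(S)$ only evaluates $\varphi$ and $\psi$ on posets smaller than $S$, and $M^{*j}*M^{*k}=M^{*(j+k)}$.
\end{observation}

For a poset $Q$ with a marked element $a$, define the functions
\[
M_Q(S):=M(Q(a\to S)),\qquad N_Q(S):=N(Q(a\to S)).
\]
Subposets of $Q$ that contain $a$ are marked at $a$ as well.

\begin{lemma}[Expansion]\label{lem:expansion}
For every marked poset $Q$ and every $n\ge0$, the functions $M_Q$ and $N_Q$ are $n$-expandable.
\end{lemma}

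\begin{proof}
We induct on $n+|Q|$. Every function is $0$-expandable, so let $n\ge1$. The ideals $I$ of $P=Q(a\to S)$ are of three kinds, according to $K=I\cap S$.
\begin{itemize}
\item If $K=\emptyset$, then $I$ is an ideal $J$ of $Q$ with $a\notin J$, and $P-I=(Q-J)(a\to S)$.
\item If $K=S$, then $I=J(a\to S)$ for an ideal $J$ of $Q$ with $a\in J$, and $P-I=Q-J$.
\item Otherwise $K$ is an ideal of $S$ other than $\emptyset$ and $S$. Then $J=I-S$ contains every element below $a$ and none above $a$, so both $J$ and $J\cup\{a\}$ are ideals of $Q$. Here $I=(J\cup\{a\})(a\to K)$ and $P-I=(Q-J)(a\to S-K)$.
\end{itemize}
Conversely, each $J$ or pair $(J,K)$ as described gives an ideal of $P$. So Lemma~\ref{lem:recurrence} becomes the identity of functions
\begin{equation}\label{eq:split}
\sum_{a\notin J}N(J)\,M_{Q-J}\;+\;\sum_{a\in J}M(Q-J)\,N_J\;+\sum_{\substack{a\notin J\\ J\cup\{a\}\text{ an ideal}}}N_{J\cup\{a\}}*M_{Q-J}\;=\;0,
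\end{equation}
where $J$ runs over the ideals of $Q$.

The term $J=\emptyset$ of the first sum is $M_Q$, and the term $J=Q$ of the second is $N_Q$. The other terms of these two sums involve marked posets smaller than $Q$, so they are $n$-expandable by induction. Each term of the third sum is a convolution of functions that are $(n-1)$-expandable by induction, so it is $n$-expandable by Observation~\ref{obs:closure}. Thus $M_Q+N_Q$ is $n$-expandable.

It now suffices to show that $M_Q$ is $n$-expandable.
\begin{itemize}
\item If $Q=\{a\}$, then $M_Q=M^{*1}$.
\item If $Q$ is connected and $|Q|\ge2$, then the same is true of every $Q(a\to S)$, and \eqref{eq:connected} gives $M_Q=(1+x)(M_Q+N_Q)$.
\item If $Q$ is disconnected, let $R$ be the component of $a$. A tubing of $Q(a\to S)$ is a tubing of $Q-R$ together with a tubing of $R(a\to S)$. So $M_Q=M(Q-R)\,M_R$, and induction applies to $R$.\qedhere
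\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A poset and its dual have the same tubings, hence the same value of $M$. Taking complements turns a chain of ideals of $S$ into a chain of ideals of $S^{\op}$ whose layers are the duals of the original layers, in reverse order. Therefore $M^{*k}(S)=M^{*k}(S^{\op})$ for all $k$. By Lemma~\ref{lem:expansion} with $n=|S|$, there are $c_k\in\mathbb Z[x]$ such that
\[
M(Q(a\to S))=\sum_k c_k\,M^{*k}(S)=\sum_k c_k\,M^{*k}(S^{\op})=M(Q(a\to S^{\op})).
\]
So flips preserve $M$, and Theorem~\ref{thm:flips} gives $M(P)=M(P')$. By \eqref{eq:connected} we have $F(P)=F(P')$. Since $|P|=|P'|$, the two $f$-vectors are equal.
\end{proof}

\begin{example}
Let $Q$ be the chain $b\prec a$, so that $Q(a\to S)$ is $S$ with a new minimum. Then \eqref{eq:split} reads $M_Q-M+N_Q+N_Q*M=0$. Writing $F_Q(S):=F(Q(a\to S))$ and using \eqref{eq:connected}, we get $F_Q=M+x\,F_Q*M$, and so
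\[
F_Q=\sum_{k\ge1}x^{k-1}M^{*k}.
\]
If $S$ consists of one element below two incomparable ones, then $M^{*1}(S)=(1+x)(1+2x)$, $M^{*2}(S)=3+2x$ and $M^{*3}(S)=2$. Hence $F_Q(S)=F_Q(S^{\op})=1+6x+6x^2$. The Y-shaped poset $Q(a\to S)$ and the diamond $Q(a\to S^{\op})$ both give hexagons.
\end{example}

\section{Open questions}

\begin{question}
Nguyen and Sack~\cite{NS} ask for a description of the $f$-vector in terms of $C(P)$ alone. Lemma~\ref{lem:recurrence} does not provide one, because ideals depend on the order. Is there a form of the recurrence that refers only to the graph? It would remove the need for Theorem~\ref{thm:flips}.
\end{question}

\begin{question}
Is there an analogue of Lemma~\ref{lem:recurrence} for the affine poset cyclohedra of~\cite{Galashin}, where every nonempty ideal is infinite?
\end{question}

\end{document}
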